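# A short proof that the dynamic programming principle identifies mean field game values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Averboukh and Mayorga proved that, for second order mean field games on the torus, a closed multifunction satisfying the dynamic programming principle consists of equilibrium values. We give a short, self-contained proof under weaker hypotheses. We chain short-time equilibria together and solve the Bellman equation once along the resulting flow of measures. The distance between this solution and the chained values is nondecreasing in time and vanishes at the horizon, so it is identically zero.

## 1. Introduction

**Previous results.** Averboukh introduced value multifunctions. He gave sufficient conditions of viability type for first order games [A1] and for finite state games [A2]. İşeri and Zhang [IZ] proved a result in the opposite direction: their set of equilibrium values satisfies a dynamic programming principle (DPP). For second order games, the sufficiency of the DPP is the main theorem of Averboukh and Mayorga [AM, Theorem 6.8]. Theirs is the only proof of it that I know.

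That proof takes relaxed equilibria on intervals $[s,r_n]$, with $r_n\uparrow T$, and shows that a weak limit of them is an equilibrium on $[s,T]$. It uses:

- compactness of relaxed controls, and stability of flows and payoffs on varying intervals [AM, §4.2.2, Proposition 4.6, Lemma 5.11];
- the equivalence of three formulations of the control problem [AM, Lemma 4.9, §4.3];
- continuity of the value in the running payoff, the terminal payoff and the endpoints, with a mollification argument [AM, Proposition 4.14, Lemma 6.2];
- two reformulations of the notion of solution [AM, Propositions 5.1 and 5.5];
- the superposition principle, Veretennikov's theorem on SDEs with measurable drift, and the quasilinear parabolic theory of Ladyzhenskaya, Solonnikov and Ural'tseva.

**What is new.** The proof below needs none of these, because it never passes to the limit in a sequence of equilibria. The argument is in Section 4. It rests on three standard facts, all proved in Section 3, including the classical solvability of the Bellman equation. Beyond basic analysis, the tools are the contraction principle, the Arzelà–Ascoli theorem, and Itô's formula for an SDE with smooth drift. Section 5, which is not needed for the main theorem, shows that the same argument works under a weaker form of the DPP.

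**Credit.** Unrolling continuation values recursively is the "self-generation" idea of Abreu, Pearce and Stacchetti [APS] for repeated games. Here closedness at the horizon plays the role of their discounting. The use of Arzelà–Ascoli and closedness to recover the terminal payoff is taken from [AM], where finite concatenations of equilibria also appear. Lemma 3 is the classical verification computation (see [FS], or [AM, Lemma 4.12]).

## 2. The theorem

Let $\mathcal P$ be the compact space of Borel probability measures on $\mathbb T^d$ with the weak topology, which is the topology of $W_1$. Write $\langle m,\phi\rangle=\int\phi\,dm$, and $\|\cdot\|$ for the supremum norm. The notation $u\in C^{1,2}$ means that $u,\partial_tu,Du,D^2u$ are continuous on the closed cylinder in question. Fix $T>0$ and assume:

- **(H1)** $L:\mathbb T^d\times\mathbb R^d\to\mathbb R$ is $K_L$-Lipschitz in $x$ and strictly convex in $v$, and $L(x,v)/|v|\to\infty$ as $|v|\to\infty$, uniformly in $x$.
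- **(H2)** $F:\mathbb T^d\times\mathcal P\to\mathbb R$ is continuous, and $K_F$-Lipschitz in $x$.
- **(H3)** $G(\cdot,m)\in C^2(\mathbb T^d)$ for each $m\in\mathcal P$.

These conditions are implied by the hypotheses (HS) of [AM].

**The Hamiltonian.** Let $H(x,p)=\max_v\,[p\cdot v-L(x,v)]$. By (H1), $L$ is continuous, and the maximizer $V(x,p)$ is unique and is bounded for bounded $p$. A limit of maximizers is a maximizer, so $V$ is continuous. The inequalities
$$q\cdot V(x,p)\le H(x,p+q)-H(x,p)\le q\cdot V(x,p+q)$$
then give $D_pH=V$. In particular, $H$ is Lipschitz in $p$ on each ball, uniformly in $x$. It is also $K_L$-Lipschitz in $x$, being a maximum of such functions.

**Solutions.** A *solution of the game on $[s,T]$* is a pair $u\in C^{1,2}([s,T]\times\mathbb T^d)$, $m\in C([s,T];\mathcal P)$ such that
$$\partial_tu+\Delta u+H(x,Du)+F(x,m_t)=0,\qquad u(T)=G(\cdot,m_T),\tag{1}$$
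$$\partial_tm-\Delta m+\operatorname{div}\big(D_pH(x,Du)\,m\big)=0\quad\text{in }\mathcal D'((s,T)\times\mathbb T^d).\tag{2}$$

**Controls.** The DPP of [AM] is stated in terms of relaxed controls, so we recall them. Put
$$\mathcal L\varphi(t,x,v)=\partial_t\varphi+\Delta\varphi+v\cdot D\varphi.$$
A *control on $[a,b]$* is a compactly supported nonnegative measure $\gamma$ on $[a,b]\times\mathbb T^d\times\mathbb R^d$ whose time marginal is Lebesgue measure and which satisfies
$$\int\mathcal L\varphi\,d\gamma=0\qquad\text{for all }\varphi\in C_c^{1,2}((a,b)\times\mathbb T^d).\tag{3}$$
Its $(t,x)$-marginal has the form $m^\gamma_t(dx)\,dt$. The *flow* $m^\gamma$ always means the continuous version of this path, which exists by Lemma 1 below. A *feedback control* is a control of the form $\delta_{w(t,x)}(dv)\,m_t(dx)\,dt$, with $w$ bounded and Borel.

For continuous $f(t,x)$ and $\psi(x)$, define
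$$J(\gamma;f,\psi)=\int(f-L)\,d\gamma+\langle m^\gamma_b,\psi\rangle,$$
$$A_f^{a,b}\psi(y)=\sup\{J(\gamma;f,\psi):\ \gamma\text{ a feedback control on }[a,b],\ m_a^\gamma=\delta_y\}.$$
A control is *optimal for $(f,\psi)$* if it maximizes $J(\cdot\,;f,\psi)$ among controls with the same initial law.

**Steps.** Fix any constant $M<\infty$. For $a<b$, there is a *step* from $(a,\mu,\phi)$ to $(b,\nu,\psi)$ if $\|\psi\|\le M$, $\operatorname{Lip}\psi\le M$, and some control $\gamma$ on $[a,b]$, supported in $\{|v|\le M\}$, satisfies the following with $f(t,x)=F(x,m_t^\gamma)$:

- **(S1)** $m_a^\gamma=\mu$ and $m_b^\gamma=\nu$;
- **(S2)** $\phi=A_f^{a,b}\psi$;
- **(S3)** $\gamma$ is optimal for $(f,\psi)$.

The relation $(\psi,\nu)\in\Phi^{b,a}(\phi,\mu)$ of [AM, Definition 6.4] requires (S1)–(S3), with particular bounds on $|v|$, $\|\psi\|$ and $\operatorname{Lip}\psi$. Those bounds are at most a constant $M$ depending only on the data. The following statement therefore contains [AM, Theorem 6.8].

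**Theorem 1.** *Assume (H1)–(H3). Let $\mathcal W:[0,T]\times\mathcal P\rightrightarrows C(\mathbb T^d)$ have closed graph*
$$\mathcal G=\{(t,\mu,\phi):\phi\in\mathcal W(t,\mu)\},$$
*and let $\mathcal W(T,\mu)=\{G(\cdot,\mu)\}$ for all $\mu$. Suppose that*

> **(DPP)** *for every $(a,\mu,\phi)\in\mathcal G$ and every $b\in(a,T)$, there is a step from $(a,\mu,\phi)$ to some $(b,\nu,\psi)\in\mathcal G$.*

*Then $\mathcal W$ is a value multifunction: for every $(s,\mu,\phi)\in\mathcal G$ with $s<T$, the game on $[s,T]$ has a solution $(u,m)$ with $m_s=\mu$ and $u(s)=\phi$.*

## 3. Three standard facts

Fix smooth functions $\chi_1,\chi_2,\dots$ with dense span in $C(\mathbb T^d)$, scaled so that $\|\chi_k\|,\|D\chi_k\|,\|\Delta\chi_k\|\le1$. The metric
$$\rho(m,m')=\sum_{k\ge1}2^{-k}|\langle m-m',\chi_k\rangle|$$
induces the topology of the compact space $\mathcal P$, so it is complete.

**Lemma 1 (flows).** *Let $\gamma$ be a control on $[a,b]$ supported in $\{|v|\le c\}$. Then $m^\gamma$ has a version that is $(1+c)$-Lipschitz for $\rho$. For this version and every $\varphi\in C^{1,2}([a,b]\times\mathbb T^d)$,*
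$$\langle m^\gamma_b,\varphi(b)\rangle-\langle m^\gamma_a,\varphi(a)\rangle=\int\mathcal L\varphi\,d\gamma.\tag{4}$$

*Proof.* Test (3) with $\eta(t)\varphi(t,x)$, where $\eta\in C_c^\infty(a,b)$. This shows that the functions
$$t\mapsto\langle m_t^\gamma,\varphi(t)\rangle\qquad\text{and}\qquad t\mapsto\int_{[a,t]\times\mathbb T^d\times\mathbb R^d}\mathcal L\varphi\,d\gamma$$
have the same distributional derivative, so they differ a.e. by a constant. For $\varphi=\chi_k$ the second function is $(1+c)$-Lipschitz. After discarding countably many null sets, $m^\gamma$ is therefore $(1+c)$-Lipschitz for $\rho$, and it extends to $[a,b]$ by completeness. For this version both functions are continuous, for every $\varphi$, which gives (4). ∎

**Lemma 2 (Bellman equation).** *Let $f$ be continuous on $[s,T]\times\mathbb T^d$ and $K_F$-Lipschitz in $x$, and let $g\in C^2(\mathbb T^d)$. There is $u\in C^{1,2}([s,T]\times\mathbb T^d)$ with $u(T)=g$ and*
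$$\partial_tu+\Delta u+H(x,Du)+f=0.\tag{5}$$
*It satisfies $\|Du\|\le R:=\|Dg\|+(K_L+K_F)(T-s)$.*

*Proof.* We use the usual Picard iteration on Duhamel's formula. Put $K=K_L+K_F$ and $\tau=T-s$, and let $\Pi$ be the projection onto the ball $\{|p|\le R\}$. The function
$$N(t,x,p)=H(x,\Pi p)+f(T-t,x)$$
is continuous, $K$-Lipschitz in $x$, and $\Lambda$-Lipschitz in $p$ for some $\Lambda>0$. After reversing time, it suffices to solve
$$\partial_tu=\Delta u+N(t,x,Du)\ \text{ on }[0,\tau]\times\mathbb T^d,\qquad u(0)=g,$$
and to check that $\|Du\|\le R$.

Write $h^z$ for the translate of a function $h$ by $z$ in space. The heat semigroup $P_r=e^{r\Delta}$ commutes with translations, and differentiating the Gaussian kernel gives
$$\|DP_rh\|\le r^{-1/2}\|h\|.\tag{6}$$

*Fixed point.* On $C([0,\tau]\times\mathbb T^d;\mathbb R^d)$, use the norm $\|p\|_\lambda=\sup_te^{-\lambda t}\|p(t)\|$ with $\lambda=4\pi\Lambda^2$. Define
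$$(\Gamma p)(t)=P_tDg+\int_0^tDP_r\,h_p(t-r)\,dr,\qquad h_p(t,x)=N(t,x,p(t,x)).$$
By (6), $\Gamma$ maps this space into itself, with Lipschitz constant at most $\Lambda\int_0^\infty r^{-1/2}e^{-\lambda r}dr=\frac12$. Let $p$ be its fixed point, and put $h=h_p$.

*Regularity.* Since $|h^z-h|\le K|z|+\Lambda|p^z-p|$, the same estimate gives
$$\|p^z-p\|_\lambda\le\big(\|D^2g\|+2K\sqrt\tau\big)|z|+\tfrac12\|p^z-p\|_\lambda.$$
So $p$, and hence $h$, is Lipschitz in $x$ uniformly in $t$. Applying (6) to $h^z-h$ gives $\|D^2P_rh(t)\|\le c\,r^{-1/2}$, which is integrable in $r$. By dominated convergence, the function
$$u(t)=P_tg+\int_0^tP_r\,h(t-r)\,dr$$
and its derivatives $Du=p$ and $D^2u$ are continuous on $[0,\tau]\times\mathbb T^d$. Substituting $P_r=I+\int_0^r\Delta P_\theta\,d\theta$ and using Fubini's theorem gives $u(t)=g+\int_0^t(\Delta u+h)(\theta)\,d\theta$. So $u\in C^{1,2}$, and $u$ solves the equation.

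*Gradient bound.* For $z\ne0$ and $K'>K$, let $\zeta=u^z-u-K'|z|t$. At a maximum of $\zeta$ with $t>0$ we would have $Du^z=Du$, and therefore
$$0\le\partial_t\zeta-\Delta\zeta\le(K-K')|z|<0.$$
So the maximum is attained at $t=0$, and $\zeta\le\|Dg\|\,|z|$. Letting $K'\downarrow K$ gives $\|Du\|\le R$. ∎

**Lemma 3 (verification).** *Let $f$ be continuous, let $u\in C^{1,2}([a,b]\times\mathbb T^d)$ solve (5), and put $v^*(t,x)=D_pH(x,Du(t,x))$.*

*(i) For every $\psi\in C(\mathbb T^d)$, we have $\|A_f^{a,b}\psi-u(a)\|\le\|\psi-u(b)\|$.*

*(ii) If $\gamma$ is optimal for $(f,u(b))$, then $v=v^*(t,x)$ for $\gamma$-a.e. $(t,x,v)$.*

*Proof.* The continuous function
$$E(t,x,v)=H(x,Du)+L(x,v)-v\cdot Du$$
is nonnegative, and it vanishes exactly when $v=v^*(t,x)$. By (5), $\mathcal Lu=L-f-E$. Hence (4) with $\varphi=u$ gives, for every control $\gamma$,
$$J(\gamma;f,\psi)=\langle m_a^\gamma,u(a)\rangle+\langle m_b^\gamma,\psi-u(b)\rangle-\int E\,d\gamma.\tag{7}$$

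From any initial law, feedback controls make the last integral arbitrarily small. Indeed, choose a smooth $w$ so close to $v^*$, uniformly, that $E(t,x,w(t,x))\le\varepsilon$ everywhere. Solve $dX_t=w(t,X_t)\,dt+\sqrt2\,dB_t$ from the given law at time $a$, where $B$ is a Brownian motion. By Itô's formula, $\delta_{w(t,x)}(dv)\operatorname{Law}(X_t)(dx)\,dt$ satisfies (3). The integral of $E$ against it is at most $\varepsilon(b-a)$.

Taking the supremum in (7) over feedback controls starting from $\delta_y$ now gives (i). If $\psi=u(b)$, the middle term of (7) vanishes. An optimal $\gamma$ must then have $\int E\,d\gamma=0$, which gives (ii). ∎

## 4. Proof of Theorem 1

**Chain the steps.** Fix $(s,\mu,\phi)\in\mathcal G$ with $s<T$, and times $s=t_0<t_1<\cdots$ tending to $T$. Start from $(\mu_0,\psi_0)=(\mu,\phi)$ and apply (DPP) repeatedly. This gives points $(t_n,\mu_n,\psi_n)\in\mathcal G$, each joined to the next by a step with a control $\gamma_n$ on $[t_n,t_{n+1}]$.

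By (S1) and Lemma 1, the flows of the $\gamma_n$ join into a single $(1+M)$-Lipschitz path $m$ on $[s,T)$, with $m_{t_n}=\mu_n$. This path extends continuously to $T$. For this $m$, Lemma 2 provides a solution $u$ of (1).

**The chained values agree with $u$.** Put $e_n=\|\psi_n-u(t_n)\|$. By (S2) and Lemma 3(i),
$$0\le e_0\le e_1\le e_2\le\cdots.$$
By Arzelà–Ascoli, a subsequence of $(\psi_n)$ converges uniformly. Since $\mathcal G$ is closed and $(t_n,\mu_n)\to(T,m_T)$, its limit lies in $\mathcal W(T,m_T)=\{u(T)\}$. Also $u(t_n)\to u(T)$ uniformly. So $e_n\to0$ along this subsequence, and by monotonicity every $e_n$ is zero:
$$\psi_n=u(t_n)\quad\text{for all }n.$$
In particular, $u(s)=\phi$.

**The path $m$ solves (2).** Condition (S3) now says that $\gamma_n$ is optimal for the terminal payoff $u(t_{n+1})$. By Lemma 3(ii), $v=D_pH(x,Du)$ holds $\gamma_n$-a.e. Given $\varphi\in C_c^\infty((s,T)\times\mathbb T^d)$, add the identities (4) for the controls $\gamma_n$. Only finitely many terms are nonzero, and the left sides telescope to zero. Thus
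$$\int_s^T\!\!\int_{\mathbb T^d}\big(\partial_t\varphi+\Delta\varphi+D_pH(x,Du)\cdot D\varphi\big)\,m_t(dx)\,dt=0,$$
which is (2). So $(u,m)$ is a solution with $m_s=\mu$ and $u(s)=\phi$. ∎

**Remark.** Our definition of $A$ is that of [AM]. They also write it as a supremum over feedback or relaxed controls with $|v|\le C$. Their constant $C$ bounds $|D_pH|$ for $|p|\le K_G+(K_L+K_F)T$, where $K_G$ is the Lipschitz constant of $G$. The proof covers each of these versions directly. Identity (7) holds for all controls. In Lemma 3 we may take $w$ to be a mollification of $v^*$, and then $\|w\|\le\|v^*\|\le C$ by the gradient bound in Lemma 2.

## 5. Weaker forms of the hypothesis

The proof used closedness of $\mathcal G$ only along sequences with $t_n\uparrow T$. Also, the times $t_n$ were arbitrary. So it suffices to assume (DPP) for $b-a<\delta$, with any fixed $\delta>0$. This recovers [AM, Corollary 6.10] without the semigroup property of $\Phi$.

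If we use closedness at all times, no control of the step length is needed.

**Theorem 2.** *Theorem 1 remains true if (DPP) is replaced by the following condition: from each point of $\mathcal G$ with time less than $T$, there is at least one step to a point of $\mathcal G$.*

*Proof.* Index the chain of Section 4 by countable ordinals, stopping when the time reaches $T$. At a successor ordinal, take a step. At a limit ordinal $\alpha$, put $t_\alpha=\sup_{\beta<\alpha}t_\beta$, extend the $(1+M)$-Lipschitz path $m$ to $t_\alpha$, and set $\mu_\alpha=m_{t_\alpha}$. By Arzelà–Ascoli, choose $\psi_\alpha$ as a uniform limit of $\psi_{\beta_k}$ along some sequence $\beta_k\uparrow\alpha$. The bounds by $M$ persist, and $(t_\alpha,\mu_\alpha,\psi_\alpha)\in\mathcal G$ by closedness. The intervals $(t_\alpha,t_{\alpha+1})$ are nonempty and disjoint, so $t_\kappa=T$ for some countable ordinal $\kappa$.

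Define $u$ and $e_\alpha$ as before. We have $e_\alpha\le e_{\alpha+1}$, and $e_\alpha=\lim_ke_{\beta_k}$ at limit ordinals. By induction, $e_\alpha$ is nondecreasing. The terminal condition gives $e_\kappa=0$, so all $e_\alpha$ vanish.

Let $v^*=D_pH(x,Du)$ and $\varphi\in C_c^\infty((s,T)\times\mathbb T^d)$. The identity
$$\langle m_{t_\alpha},\varphi(t_\alpha)\rangle=\int_s^{t_\alpha}\big\langle m_t,\ \partial_t\varphi+\Delta\varphi+v^*\cdot D\varphi\big\rangle\,dt$$
follows by induction on $\alpha$, from (4) and Lemma 3(ii) at successors and by continuity at limits. Taking $\alpha=\kappa$ gives (2). ∎
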